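\documentclass[a4paper]{amsproc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{prop}{Proposition}[section]
 \newtheorem{lem}{Lemma}[section]
 \newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
 \newtheorem{ex}{Example}[section]
 \newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Gml}{\mathbb{G}_{\mathrm{m,log}}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bM}{\mathbf{M}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
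\DeclareMathOperator{\val}{val}

\title[Approximating abelian varieties]{Approximating abelian varieties over local fields of characteristic $p$ from characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a perfect field of characteristic $p$. We show that every polarized abelian variety over $k((t))$ has an approximation over every sufficiently ramified complete discretely valued field of characteristic zero with residue field $k$. The approximation has the same $\ell$-adic Tate modules, congruent degeneration data and a congruent N\'eron model. There is no restriction on $p$, on the reduction, or on the degree of the polarization. For absolute ramification index $e$ the congruences hold to order $e/2-O(1)$, and the factor $1/2$ cannot be improved in general. For finite $k$ we also prove a converse.
\end{abstract}

\maketitle
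\setcounter{tocdepth}{2}
\tableofcontents

\section*{Notation and conventions}
We fix a perfect field $k$ of characteristic $p>0$, and put $W=W(k)$, $K=k((t))$, $O=k[[t]]$ and $O_n=O/t^n$. The symbol $K'$ always stands for a complete discretely valued field of characteristic zero with residue field $k$, together with a uniformizer $\pi$. Its valuation ring is $O'$, and $e$ is the valuation of $p$. For $n\leq e$ we identify the $k$-algebras $O_n$ and $O'/\pi^n$ by $t\mapsto\pi$. By \cite[3.5]{Del84}, this identification and the two uniformizers determine, up to conjugation, an isomorphism
\begin{equation}\label{eq0.1}
G_K/I_K^n\cong G_{K'}/I_{K'}^n .
\end{equation}
Here $G$ denotes the absolute Galois group and $I^n$ the ramification subgroup in the upper numbering.

For a ring $\Lambda$ and $\tau\in\Lambda$, we write $(\Lambda,\tau)$ for $\Spec\Lambda$ with the log structure given by the chart $\N\to\Lambda$, $1\mapsto\tau$. Thus $(O_n,t)=(O'/\pi^n,\pi)$ for $n\leq e$. For an integer $a$ we put $a^+=\max(a,0)$.

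\section{Introduction}\label{sec1}
Following Krasner, Deligne \cite{Del84} showed that the field $K$ behaves as a limit of the fields $K'$ when $e$ tends to infinity. The isomorphism (\ref{eq0.1}) expresses this for Galois representations, and Kazhdan \cite{Kaz86} proved an analogue for Hecke algebras. To apply the principle to a geometric object over $K$, one has to find a corresponding object over $K'$, and then compare the integral structures of the two.

For a torus the first step is immediate, because a torus is determined by a Galois lattice. The second step is the congruence theorem of Chai and Yu \cite{CY01} for N\'eron models. Chai \cite{Cha00} proved a congruence theorem for abelian varieties, in which the lattice is replaced by a truncation of the degeneration data with their Galois action. However, such truncated data do not obviously come from an abelian variety over $K'$. This leaves the following problem, which to our knowledge goes back to \cite{Cha00}.

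\begin{quote}
\emph{Can every abelian variety over $K$ be approximated, to any prescribed order, by abelian varieties over fields of characteristic zero?}
\end{quote}

We answer this affirmatively. Let $(A,\lambda)$ be a polarized abelian variety over $K$, and let $L/K$ be a finite Galois extension over which $A$ is semistable. The uniformization of $A_L$ is encoded by a polarized log 1-motive over $O_L$ with an action of $\Gal(L/K)$. We denote its reduction modulo $t^n$ by $\mc{D}_n(A,\lambda,L)$, see Definition \ref{defn2.2}. The same definition applies over $K'$.

\begin{thm}[See also Theorem \ref{thm4.1}]\label{thm1.1}
Given $(A,\lambda)$ and $L$ as above, there is an integer $m$ with the following property. For every $K'$ with $e$ sufficiently large, put $n=\lfloor e/2\rfloor-m$. Then there are a polarized abelian variety $(A',\lambda')$ over $K'$ and a Galois extension $L'/K'$ over which $A'$ is semistable, such that
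\begin{enumerate}[(1)]
\item $\mc{D}_n(A,\lambda,L)\cong\mc{D}_n(A',\lambda',L')$;
\item the N\'eron models of $A$ and $A'$ become isomorphic over $O_n$;
\item $T_\ell A$ and $T_\ell A'$ correspond under (\ref{eq0.1}) for every prime $\ell\neq p$.
\end{enumerate}
If $\deg\lambda$ is prime to $p$, one can take $n=e-m$.
\end{thm}

In particular $A$ and $A'$ have the same conductor, component group and base change conductor. For finite $k$ they also have the same local $L$-factor and root number (Corollary \ref{cor4.1}). Example \ref{ex5.1} shows that the factor $1/2$ is needed in (1).

We recall the closest earlier results. For elliptic curves and finite $k$, \v{C}esnavi\v{c}ius and Imai \cite[\S3]{CI16} construct approximations by lifting a Weierstrass equation, and compare the invariants by Tate's algorithm. They use this to complete the proof of the Kramer--Tunnell conjecture. Congruences between models of elliptic curves are studied by Liu and Lu \cite{LL13}. Results on the base change conductor which Chai obtained in characteristic zero were extended to characteristic $p$ by Overkamp and Suzuki \cite{OS23}, by other methods. We know of no general existence theorem in dimension greater than one.

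There are two difficulties. First, $L/K$ may be wildly ramified, and then equivariant deformations of the log 1-motive can be obstructed. Second, the moduli space of polarized abelian varieties need not be smooth when $p$ divides $\deg\lambda$. Norman and Oort \cite{NO80}, completing a program of Mumford, proved that polarized abelian varieties lift to characteristic zero. Norman \cite{Nor81} showed that ramification index two suffices over a perfect field of odd characteristic. But $K$ is imperfect, and extending $K$ or applying an isogeny can change the N\'eron model. We therefore need the following form of their results.

\begin{thm}[See also Theorem \ref{thm3.1}]\label{thm1.2}
Let $F$ be any field of characteristic $p$, with Cohen ring $C$. Every polarized abelian variety over $F$ lifts to a polarized abelian scheme over $C[[x,y]]/(xy-p)$.
\end{thm}

The proof attaches a chain of isogenies to the polarization, and then follows the method of local models of de Jong \cite{dJ93} and Deligne--Pappas \cite{DP94}.

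We deal with the first difficulty by lifting $A$ itself, rather than its degeneration data. We construct a regular local ring $R_m$ which has both $O$ and $O'$ as quotients, and proceed along the chain
\begin{equation}\label{eq1.1}
A\ \mapsto\ \bA\ \mapsto\ \bN\ \mapsto\ \bM .
\end{equation}
Here $\bA$ is an abelian scheme over $R_m[1/t]$ which lifts $A$, the group scheme $\bN$ is obtained by gluing $\bA$ to the N\'eron model of $A$, and $\bM$ is an equivariant log 1-motive over a finite cover of $R_m$. The abelian variety $A'$ is a fibre of $\bA$. The two specializations of $\bA$ have no point in common, but those of $\bM$ agree on a thickened log point. The henselian ring used to construct $\bA$ is a variant of the integral Robba ring. A henselian ring plays a similar role in the work of Li-Huerta \cite{LH24} and Bartling--Ito \cite{BI26} on families of close fields.

For finite residue fields the comparison goes in both directions.

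\begin{thm}[See also Theorem \ref{thm5.1}]\label{thm1.3}
Assume that $k$ is finite. A faithful degeneration datum of level $n$ comes from a polarized abelian variety over $K$ if and only if it comes from one over every $K'$ with $e$ sufficiently large.
\end{thm}

We do not make the constant $m$ explicit, and we do not treat imperfect residue fields $k$.

Section \ref{sec2} defines truncated degeneration data. Theorem \ref{thm1.2} is proved in Section \ref{sec3}, and Theorem \ref{thm1.1} in Section \ref{sec4}. Section \ref{sec5} contains the example and the proof of Theorem \ref{thm1.3}.

\section{Truncated degeneration data}\label{sec2}
\subsection{Polarized log 1-motives}
Let $\Lambda$ be a complete noetherian local ring, and let $\tau$ lie in its maximal ideal. We use log 1-motives in the sense of \cite[\S2]{KKN08}, in the symmetric description of \cite[\S2.5]{Zha21}. Thus a log 1-motive $M$ over $(\Lambda,\tau)$ is a tuple $(Y,X,B,v,v^\vee,s)$, where
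\begin{enumerate}[(1)]
\item $Y$ and $X$ are \'etale locally constant sheaves of free $\Z$-modules of finite rank;
\item $B$ is an abelian scheme over $\Lambda$, and $v:Y\to B$ and $v^\vee:X\to B^\vee$ are homomorphisms;
\item $s$ is a trivialization of $(v\times v^\vee)^*P^{\log}$, where $P^{\log}$ is the Poincar\'e biextension $P$ pushed out along $\Gm\to\Gml$.
\end{enumerate}
A morphism is determined by its effect on $Y$, $X$ and $B$. Exchanging the two sides gives the dual $M^\vee$.

The image of $s$ in $\Gml/\Gm$ is the monodromy pairing $\mu:Y\times X\to\Z$. We can write
\begin{equation}\label{eq2.1}
s=\tau^{\mu}s_0
\end{equation}
with $s_0$ a trivialization of $(v\times v^\vee)^*P$; compare \cite[4.5.1]{Ray94} and \cite[Prop. 4.2]{Zha21}. A \textbf{polarization} of $M$ is a symmetric morphism $\varphi:M\to M^\vee$ which induces a polarization of $B$ and an injection $Y\to X$ with finite cokernel, and satisfies $\mu(y,\varphi(y))>0$ for $y\neq0$.

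\begin{thm}[Mumford, Raynaud, Faltings--Chai]\label{thm2.1}
Assume that $\Lambda$ is regular and that $\tau$ is part of a regular system of parameters. Consider pairs $(G,\lambda)$, where $G$ is a semi-abelian scheme over $\Lambda$ which is abelian over $\Lambda[1/\tau]$, and $\lambda$ is a polarization over $\Lambda[1/\tau]$.
\begin{enumerate}[(1)]
\item The groupoid of such pairs is equivalent to the groupoid of polarized log 1-motives over $(\Lambda,\tau)$.
\item The equivalence commutes with base change along local homomorphisms $\Lambda_1\to\Lambda_2$ of such rings which send $\tau_1$ to a unit multiple of $\tau_2$.
\item If $\Lambda$ is a discrete valuation ring, then the geometric component group of the N\'eron model of $G[1/\tau]$ has order $|\det\mu|$.
\end{enumerate}
\end{thm}
\begin{proof}
Parts (1) and (2) are the degeneration theory of \cite[Ch. II, III]{FC90}; see also \cite[\S1.2]{Mad19}. In these references $s$ is a trivialization of $(v\times v^\vee)^*P$ over $\Lambda[1/\tau]$, up to a sign convention. This is the same as a trivialization of $(v\times v^\vee)^*P^{\log}$, because $\Gml(U)=\Gm(U[1/\tau])$ for every \'etale $\Lambda$-scheme $U$. For discrete valuation rings this translation is \cite[Thm. 3.1, Cor. 3.1]{Zha21}. Part (3) is \cite[Exp. IX, 11.5]{SGA7}.
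\end{proof}

\subsection{Degeneration data of finite level}
\begin{defn}\label{defn2.1}
A \textbf{degeneration datum of level $n$} consists of
\begin{enumerate}[(1)]
\item a log scheme $(\Lambda,\tau)$ over $(O_n,t)$, with $\Lambda$ a finite local $O_n$-algebra and $\tau$ a non-unit;
\item a finite group $\Gamma$ acting on $(\Lambda,\tau)$ over $(O_n,t)$;
\item a $\Gamma$-equivariant polarized log 1-motive over $(\Lambda,\tau)$.
\end{enumerate}
It is \textbf{faithful} if $\Gamma$ acts faithfully on $\Lambda$. An isomorphism of data consists of compatible isomorphisms of the groups, of the log schemes over $(O_n,t)$, and of the polarized log 1-motives.
\end{defn}

A datum of level $n$ restricts to a datum of each lower level.

\begin{defn}\label{defn2.2}
Let $(A,\lambda)$ be a polarized abelian variety over $K$. Let $L/K$ be a finite Galois extension with group $\Gamma$ over which $A$ is semistable, and let $\tau$ be a uniformizer of $L$. Applied to the identity component of the N\'eron model of $A_L$, Theorem \ref{thm2.1} gives a $\Gamma$-equivariant polarized log 1-motive over $(O_L,\tau)$. We define $\mc{D}_n(A,\lambda,L)$ to be its restriction to $(O_L\otimes_OO_n,\tau)$. For $n\leq e$ we make the same definition over $K'$. A datum isomorphic to one of these is said to \textbf{come from} $K$ (resp. $K'$).
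\end{defn}

The datum $\mc{D}_n(A,\lambda,L)$ over $K$ is faithful for all large $n$.

\section{Lifting polarized abelian varieties over imperfect fields}\label{sec3}
In this section $F$ is any field of characteristic $p$, and $C$ is a Cohen ring of $F$. We put $Q=C[[x,y]]/(xy-p)$. This is a complete regular local ring with residue field $F$.

\begin{thm}\label{thm3.1}
Every polarized abelian variety $(A,\lambda)$ over $F$ lifts to a polarized abelian scheme over $Q$.
\end{thm}

We fix $(A,\lambda)$, of dimension $g$. The first three subsections contain the linear algebra needed for the proof.

\subsection{Crystals}\label{subsec3.1}
Let $T\to T_0$ be a surjection of artinian local rings of residue characteristic $p$. Assume that its kernel has square zero, and give the kernel the trivial divided powers. For an abelian scheme $B$ over $T_0$, let $D(B)$ be the dual of $H^1_{\mathrm{crys}}(B/T)$. It is a free $T$-module, covariant and additive in $B$, and it equals $H_1^{\mathrm{dR}}(\tilde B)$ for every lifting $\tilde B$ to $T$. We have $H^2_{\mathrm{crys}}=\bigwedge^2H^1_{\mathrm{crys}}$, so the first Chern class of a line bundle on $B$ is an alternating form on $D(B)$.

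A homomorphism $h:B_1\to B_2^\vee$ defines a line bundle on $B_1\times B_2$. Its Chern class gives a pairing
$$\beta_h:D(B_1)\times D(B_2)\to T,$$
which is additive in $h$, compatible with composition, and satisfies $\beta_{h^\vee}(w,u)=-\beta_h(u,w)$. If $h$ is a polarization, then \'etale locally $h=\phi_{\mc L}$ for a line bundle $\mc L$ \cite[I.1.6]{FC90}, and $\beta_h=c_1(\mc L)$. So $\beta_h$ is alternating, also for $p=2$.

We use the theorem of Grothendieck and Messing in the following form, see \cite{Mes72}, \cite{MM74} and \cite[5.1]{BBM82}.
\begin{enumerate}[(1)]
\item Liftings of $B$ to $T$ correspond to direct summands $\Fil\subset D(B)$ which lift the Hodge filtration.
\item A homomorphism lifts if and only if it respects these summands, and the lifting is unique. For $h:B_1\to B_2^\vee$ the condition is $\beta_h(\Fil,\Fil)=0$.
\end{enumerate}

For an abelian variety $B$ over $F$, let $M(B)$ be the dual of $H^1_{\mathrm{crys}}(B/C)$, with pairings defined in the same way. Let $M^1(B)\subset M(B)$ be the preimage of the Hodge filtration of $M(B)/p=H_1^{\mathrm{dR}}(B)$. Choose a lifting $C\to W(\overline F)$ of $F\to\overline F$; it is faithfully flat. After this base change $M(B)$ becomes the covariant Dieudonn\'e module of $B_{\overline F}$, and $M^1(B)$ becomes the image of $V$.

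We put $M=M(A)$, $M^1=M^1(A)$ and $\psi=\beta_\lambda$. The form $\psi$ is symplectic on $M[1/p]$, and $N^\vee$ denotes the $\psi$-dual of a lattice $N\subset M[1/p]$.

\subsection{Splitting the lattices into planes}
\begin{lem}\label{lem3.1}
The lattice $M$ is an orthogonal sum of planes $\Pi=C\xi\oplus C\eta$, and $M^1$ is the sum of the $\Pi^1=\Pi\cap M^1$. Here $\psi(\xi,\eta)=p^a$ for some $a\geq0$, and $\Pi^1$ is one of
$$p\Pi,\qquad C\xi\oplus pC\eta,\qquad \Pi .$$
We say accordingly that $\Pi$ has type $(a,0)$, $(a,1)$ or $(a,2)$.
\end{lem}
\begin{proof}
Define $w:M[1/p]\to\frac12\Z\cup\{\infty\}$ by requiring, for $i\in\Z$, that $w(u)\geq i$ if and only if $u\in p^iM$, and $w(u)\geq i+\frac12$ if and only if $u\in p^iM^1$. On pairs of non-zero vectors the function $\val\psi(\xi,\eta)-w(\xi)-w(\eta)$ is bounded below by $-1$. Choose $(\xi,\eta)$ where it is minimal. Every vector can be written as
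$$u=\frac{\psi(u,\eta)}{\psi(\xi,\eta)}\,\xi+\frac{\psi(\xi,u)}{\psi(\xi,\eta)}\,\eta+u',$$
with $u'$ orthogonal to $\xi$ and $\eta$. By minimality, $w$ is at least $w(u)$ on the first two terms, hence also on the third. So $w(u)$ is the minimum of $w$ on the three terms.

We repeat the argument in the orthogonal complement of $\xi$ and $\eta$. This gives a basis consisting of mutually orthogonal pairs, such that $w$ of any linear combination is the minimum of $w$ on its terms. Rescale the basis vectors so that $w$ takes the values $0$ and $\frac12$ on them, and so that each $\psi(\xi,\eta)$ is a power of $p$. After ordering each pair suitably, we obtain the decomposition.
\end{proof}

\begin{lem}\label{lem3.2}
There is no plane of type $(0,2)$. For every $a\geq0$ there are as many planes of type $(a,0)$ as of type $(a+1,2)$.
\end{lem}
\begin{proof}
Over $W(\overline F)$ we have $M^1=VM$ and $\psi(Vu,Vw)=p\,\sigma^{-1}\psi(u,w)$. Hence $(M^1,p^{-1}\psi)$ and $(M,\psi)$ have the same elementary divisors. A plane of type $(a,\delta)$ contributes the exponent $a+1-\delta$ to the former and $a$ to the latter. So $\sum(Z^{a+1-\delta}-Z^a)=0$ in $\Z[Z^{\pm1}]$. Dividing by $Z-1$ gives $\sum_{\delta=0}Z^a=\sum_{\delta=2}Z^{a-1}$.
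\end{proof}

\subsection{The chain of isogenies of a polarization}
Let $\nu$ be the largest exponent $a$ in Lemma \ref{lem3.1}. For $0\leq j\leq\nu$ let $q_j:A\to A_j$ be the quotient by $(\ker\lambda)[p^j]$, so that $A_0=A$. Consider the quasi-isogenies
$$\alpha_{ji}=p^{(i-j)^+}q_jq_i^{-1}:A_i\to A_j,\qquad
\lambda_{ij}=p^{\min(i,j)}(q_j^\vee)^{-1}\lambda q_i^{-1}:A_i\to A_j^\vee .$$
They are homomorphisms. For $\alpha_{ji}$ with $i\leq j$ this is clear, and for $i>j$ it holds because $p^{i-j}$ kills the kernel of $A_j\to A_i$. If we write $\lambda=\kappa_jq_j$, then $\lambda_{ij}=\kappa_j^\vee\alpha_{0i}$ for $i\leq j$, and $\lambda_{ji}=\lambda_{ij}^\vee$. Each $\lambda_{jj}$ is a polarization, since it is symmetric and pulls back to $p^j\lambda$.

\begin{defn}
A \textbf{chain} over a $C$-algebra $T$ consists of free $T$-modules $D_0,\dots,D_\nu$ of rank $2g$, linear maps $\alpha_{ji}:D_i\to D_j$ and pairings $\beta_{ij}:D_i\times D_j\to T$, such that
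\begin{gather}
\alpha_{ii}=1,\qquad \alpha_{lj}\alpha_{ji}=p^{(i-j)^++(j-l)^+-(i-l)^+}\alpha_{li},\label{eq3.1}\\
\beta_{ij}(u,w)=-\beta_{ji}(w,u),\qquad\beta_{ii}(u,u)=0,\label{eq3.2}\\
\beta_{jl}(\alpha_{ji}u,w)=p^{(i-j)^++\min(j,l)-\min(i,l)}\beta_{il}(u,w).\label{eq3.3}
\end{gather}
\end{defn}

All exponents here are non-negative. The modules $M_j=M(A_j)$, with $\beta_{ij}=\beta_{\lambda_{ij}}$, form a chain $M_\bullet$ over $C$. In the situation of Subsection \ref{subsec3.1}, any lifting of the diagram $(A_j,\alpha_{ji},\lambda_{ij})$ to $T_0$ similarly gives a chain over $T$. Indeed, identities between homomorphisms persist in a lifting.

We use $q_j$ to regard $M_j$ and $M_j^1=M^1(A_j)$ as lattices in $M[1/p]$. Then $\alpha_{ji}$ is multiplication by $p^{(i-j)^+}$, and $\beta_{ij}=p^{\min(i,j)}\psi$.

\begin{lem}\label{lem3.3}
With $\Pi$ running over the planes, and $(a,\delta)$ denoting the type of $\Pi$, we have
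$$M_j=\bigoplus p^{-\min(a,j)}\Pi,\qquad M_j^1=\bigoplus p^{-\min(a+1-\delta,j)}\Pi^1 .$$
\end{lem}
\begin{proof}
We may extend scalars to $W(\overline F)$. The Dieudonn\'e module of the $p$-primary part of $\ker\lambda$ is $M^\vee/M$. Hence $M_j=M^\vee\cap p^{-j}M$. Applying $V$ gives $M_j^1=p(M^1)^\vee\cap p^{-j}M^1$. Both formulas follow.
\end{proof}

\begin{prop}\label{prop3.1}
There are direct summands $\Fil_j\subset M_j\otimes_CQ$ which lift $M_j^1/pM_j$ and satisfy $\alpha_{ji}(\Fil_i)\subset\Fil_j$ and $\beta_{ij}(\Fil_i,\Fil_j)=0$ for all $i,j$.
\end{prop}
\begin{proof}
By Lemma \ref{lem3.2} we can match the planes $\Pi=\langle\xi,\eta\rangle$ of type $(a,0)$ with the planes $\Pi'=\langle\xi',\eta'\rangle$ of type $(a+1,2)$. Let $H\subset M\otimes_C\Frac Q$ be spanned by the vector $\xi$ of each plane of type $(a,1)$, and by the two vectors
$$\xi'+x\xi,\qquad\eta'-y\eta$$
for each matched pair. The space $H$ has dimension $g$. It is isotropic, because $\psi(\xi'+x\xi,\eta'-y\eta)=p^{a+1}-xyp^a=0$. So $\Fil_j=H\cap(M_j\otimes Q)$ satisfies the two compatibilities.

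It remains to find a basis of $H$ in $M_j\otimes Q$ whose reduction is a basis of $M_j^1/pM_j$. We use Lemma \ref{lem3.3}. For a plane of type $(a,1)$ take $p^{-\min(a,j)}\xi$.

For a matched pair and $j\leq a$, the corresponding summand of $M_j$ is $p^{-j}\Pi\oplus p^{-j}\Pi'$, and its Hodge filtration is the reduction of $p^{-j}\Pi'$. Take $p^{-j}(\xi'+x\xi)$ and $p^{-j}(\eta'-y\eta)$.

For $j>a$ the summand is $p^{-a}\Pi\oplus p^{-a-1}\Pi'$, and its Hodge filtration is the reduction of $p^{-a}\Pi$. Take
\begin{align*}
p^{-a-1}y(\xi'+x\xi)&=p^{-a}\xi+y\,p^{-a-1}\xi',\\
-p^{-a-1}x(\eta'-y\eta)&=p^{-a}\eta-x\,p^{-a-1}\eta'.\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{prop3.2}
Let $T$ be an artinian local $C$-algebra, $I$ a proper ideal, and $D_\bullet$ a chain over $T$. Then every isomorphism of chains $M_\bullet\otimes T/I\to D_\bullet\otimes T/I$ lifts to an isomorphism of chains $M_\bullet\otimes T\to D_\bullet$.
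\end{prop}
\begin{proof}
Let $N_a\subset M_a$ be the sum of the $p^{-a}\Pi$, over the planes with exponent $a$. By Lemma \ref{lem3.3}, the maps $\alpha_{ja}$ induce an isomorphism
\begin{equation}\label{eq3.4}
\bigoplus_aN_a\xrightarrow{\ \cong\ }M_j
\end{equation}
for each $j$. The form $\beta_{aa}$ is perfect on $N_a$, and $\beta_{ab}(N_a,N_b)=0$ for $a\neq b$.

Choose linear maps $\iota_a:N_a\otimes T\to D_a$ lifting the given isomorphism on $N_a$. We modify them without changing them modulo $I$, so that
\begin{equation}\label{eq3.5}
\beta_{ab}(\iota_au,\iota_bw)=\beta_{ab}(u,w)\quad\text{for all }a,b.
\end{equation}
Suppose that this holds for all indices less than $b$. Let $c<b$ and $w\in N_b\otimes T$. The linear form $u\mapsto\beta_{cb}(\iota_cu,\iota_bw)$ takes values in $I$. So it equals $\beta_{cc}(u,h_c(w))$ for a unique $h_c(w)\in I(N_c\otimes T)$, and $h_c$ is linear. For $a,c<b$, the relations (\ref{eq3.2}) and (\ref{eq3.3}) give
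$$\beta_{cb}(\iota_cu,\alpha_{ba}\iota_az)=p^{c-\min(a,c)}\beta_{ca}(u,z).$$
This is zero for $a\neq c$, and is $\beta_{cc}(u,z)$ for $a=c$. Hence, after replacing $\iota_b$ by $\iota_b-\sum_{a<b}\alpha_{ba}\iota_ah_a$, its image is orthogonal to the image of $\iota_c$ for every $c<b$.

The form $\iota_b^*\beta_{bb}$ on $N_b\otimes T$ is alternating, and is congruent to the perfect form $\beta_{bb}$ modulo $I$. A symplectic basis modulo $I$ lifts to a symplectic basis for either form. So we can make the two forms equal by composing $\iota_b$ with an automorphism which is the identity modulo $I$. This proves (\ref{eq3.5}) by induction.

Using (\ref{eq3.4}), define $M_j\otimes T\to D_j$ by $\alpha_{ja}u\mapsto\alpha_{ja}\iota_au$. These maps lift the given ones, so they are bijective. They commute with the $\alpha_{ji}$ by (\ref{eq3.1}). They preserve the pairings by (\ref{eq3.2}), (\ref{eq3.3}) and (\ref{eq3.5}).
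\end{proof}

\subsection{Proof of Theorem \ref{thm3.1}}
\begin{proof}[Proof of Theorem \ref{thm3.1}]
Put $Q_i=Q/(x,y)^i$. We construct compatible liftings of the diagram $(A_j,\alpha_{ji},\lambda_{ij})$ to the rings $Q_i$. At each stage we also construct an isomorphism from $M_\bullet\otimes Q_i$ to the chain of de Rham homologies, which carries $\Fil_\bullet\otimes Q_i$ to the Hodge filtrations. For $Q_1=F$ these are given.

Suppose that we have them over $Q_i$. Evaluating the crystals on $Q_{i+1}\to Q_i$ gives a chain $D_\bullet$ over $Q_{i+1}$. By Proposition \ref{prop3.2}, our isomorphism lifts to $M_\bullet\otimes Q_{i+1}\cong D_\bullet$. The images of the $\Fil_j$ lift the Hodge filtrations, so they define liftings of the abelian schemes. By Proposition \ref{prop3.1}, all homomorphisms of the diagram lift. The de Rham chain of the lifted diagram is $D_\bullet$, so the induction continues.

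In particular, we obtain a lifting of $(A_0,\lambda_{00})=(A,\lambda)$ to a polarized formal abelian scheme over $Q$. The pull-back of the Poincar\'e bundle along $(1,\lambda)$ is ample. Hence the lifting is algebraic, by Grothendieck's existence theorem.
\end{proof}

\section{Approximating abelian varieties over \texorpdfstring{$k((t))$}{k((t))}}\label{sec4}
Throughout this section, $(A,\lambda)$ is a polarized abelian variety over $K$, and $L/K$ is a finite Galois extension over which $A$ is semistable. Let $\Gamma$ be its Galois group and $\varepsilon$ its ramification index. Let $\mc N$ and $\mc N_L$ be the N\'eron models of $A$ and $A_L$.

We put $r=1$ if $(A,\lambda)$ lifts to a Cohen ring of $K$, and $r=2$ otherwise. If $p\nmid\deg\lambda$, then $r=1$, because the moduli stack is smooth.

\begin{thm}\label{thm4.1}
There are positive integers $m$ and $n_0$ with the following property. Let $K'$ be such that $n:=\lfloor e/r\rfloor-m\geq n_0$. Then there are a polarized abelian variety $(A',\lambda')$ over $K'$, and a Galois extension $L'/K'$ with group $\Gamma$ over which $A'$ is semistable, such that the following hold.
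\begin{enumerate}[(1)]
\item There is an isomorphism $\mc D_n(A,\lambda,L)\cong\mc D_n(A',\lambda',L')$.
\item Let $\mc N'$ and $\mc N'_L$ be the N\'eron models of $A'$ and $A'_{L'}$. There are isomorphisms of group schemes $\mc N\otimes_OO_n\cong\mc N'\otimes_{O'}O_n$ and $\mc N_L\otimes_OO_n\cong\mc N'_L\otimes_{O'}O_n$, compatible with $\Gamma$ and with the base change morphisms.
\item For every prime $\ell\neq p$, the modules $T_\ell A$ and $T_\ell A'$ are trivial on $I_K^n$ and $I_{K'}^n$, and they correspond under (\ref{eq0.1}).
\end{enumerate}
\end{thm}

We first construct the objects in (\ref{eq1.1}), which do not depend on $K'$.

\subsection{Lifting to a henselian ring}
For $m\geq0$ put
$$R_m=W[[t,z_1,\dots,z_r]]/(p-t^{rm}z_1\cdots z_r).$$
This is a complete regular local ring with parameters $t,z_1,\dots,z_r$. Its quotient by $\mf p_m=(z_1,\dots,z_r)$ is $O$. Define $R_m\to R_{m+1}$ by $t\mapsto t$ and $z_i\mapsto tz_i$, and put
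$$R=\varinjlim R_m,\qquad\mf p=\varinjlim\mf p_m .$$
Then $R$ is a local domain, $R/\mf p=O$ and $t\mf p=\mf p$.

\begin{lem}\label{lem4.1}
Let $\Lambda$ be a local domain, $\mf q$ an ideal and $\tau\in\Lambda$. Assume that $\Lambda/\mf q$ is a discrete valuation ring with uniformizer $\tau$ and fraction field $E$, and that $\tau\mf q=\mf q$. Then $\Lambda[1/\tau]$ is local with maximal ideal $\mf q$ and residue field $E$, and
$$\Lambda=\Lambda[1/\tau]\times_E\Lambda/\mf q .$$
If $\Lambda$ is henselian, so is $\Lambda[1/\tau]$.
\end{lem}
\begin{proof}
Since $\tau\mf q=\mf q$, the ideal $\mf q$ is also an ideal of $\Lambda[1/\tau]$, with quotient $E$. This gives the fibre product. An element of $\Lambda\setminus\mf q$ has the form $\tau^j(u+q)$ with $u\in\Lambda^\times$ and $q\in\mf q$, so it is invertible in $\Lambda[1/\tau]$.

If $\Lambda$ is henselian, then $(\Lambda,\mf q)$ is a henselian pair. By Gabber's criterion \cite[Tag 09XI]{Stacks}, this property depends only on $\mf q$ as a ring without unit. So it holds for $(\Lambda[1/\tau],\mf q)$.
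\end{proof}

\begin{prop}\label{prop4.1}
The pair $(A,\lambda)$ lifts to a polarized abelian scheme $\bA$ over $R[1/t]$.
\end{prop}
\begin{proof}
The localization $(R_0)_{\mf p_0}$ is an excellent local ring with residue field $K$, and it is local over $W[[t]]_{(p)}$. The completion $C$ of $W[[t]]_{(p)}$ is a Cohen ring of $K$. So the completion of $(R_0)_{\mf p_0}$ is a $C$-algebra. For $r=2$ it is a $Q$-algebra, by $x\mapsto z_1$ and $y\mapsto z_2$. Hence $(A,\lambda)$ lifts to this completion, by assumption if $r=1$ and by Theorem \ref{thm3.1} if $r=2$.

Excellent henselian local rings have the Artin approximation property \cite{Pop86}. So $(A,\lambda)$ lifts to the henselization of $(R_0)_{\mf p_0}$. By Lemma \ref{lem4.1} the ring $R[1/t]$ is henselian. Therefore the local homomorphism $(R_0)_{\mf p_0}\to R[1/t]$ extends to the henselization.
\end{proof}

\subsection{Gluing abelian schemes to N\'eron models}
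\begin{prop}\label{prop4.2}
Let $(\Lambda,\mf q,\tau)$ be as in Lemma \ref{lem4.1}.
\begin{enumerate}[(1)]
\item Let $U$ and $U'$ be $\Lambda$-schemes with $U$ flat. A $\Lambda$-morphism $U\to U'$ is the same as a pair of morphisms, over $\Lambda[1/\tau]$ and over $\Lambda/\mf q$, which agree over $E$.
\item Let $\mathbf B$ be a polarized abelian scheme over $\Lambda[1/\tau]$, and let $\mc B$ be the N\'eron model of $B=\mathbf B_E$ over $\Lambda/\mf q$. There is a smooth separated commutative group scheme of finite presentation over $\Lambda$ which restricts to $\mathbf B$ and to $\mc B$, compatibly over $E$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) A flat $\Lambda$-algebra $\Omega$ is the fibre product of $\Omega[1/\tau]$ and $\Omega/\mf q\Omega$ over $\Omega\otimes E$, and the first of these rings surjects onto $\Omega\otimes E$. By \cite[Thm. 5.1]{Fer03}, $\Spec\Omega$ is the corresponding push-out of schemes. The assertion follows by gluing.

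(2) Choose an ample line bundle on $\mathbf B$. By \cite[Thm. VIII.2]{Ray70} (see also \cite[\S6.4]{BLR90}), every ample line bundle on $B$ has a power which extends to an ample line bundle on $\mc B$. Passing to a further power, we obtain a very ample line bundle $\mathbf L$ on $\mathbf B$ whose restriction to $B$ extends to a very ample line bundle $\mc L$ on $\mc B$.

Choose sections of $\mc L$ which define an immersion $\mc B\to\mathbb P^N_{\Lambda/\mf q}$ and which span $H^0(B,\mc L)$ over $E$. The module $H^0(\mathbf B,\mathbf L)$ is finite free over the local ring $\Lambda[1/\tau]$, and its formation commutes with base change. So these sections lift to generators, which define a closed immersion $\mathbf B\to\mathbb P^N_{\Lambda[1/\tau]}$. Let $Z\subset\mathbb P^N_\Lambda$ be the schematic closure of the image.

Let $\Omega$ be the ring of a standard affine chart of $Z$. It has no $\tau$-torsion, and $\tau\mf q\Omega=\mf q\Omega$. So $\mf q\Omega$ is an ideal of $\Omega[1/\tau]$. This has two consequences. First, $\Omega/\mf q\Omega$ has no $\tau$-torsion. Hence $Z\otimes\Lambda/\mf q$ is the schematic closure of $B$, and contains $\mc B$ as an open subscheme. Second, $\Omega$ is the fibre product over $\Omega\otimes E$ of the flat $\Lambda[1/\tau]$-module $\Omega[1/\tau]$ and the flat $\Lambda/\mf q$-module $\Omega/\mf q\Omega$. Such a fibre product is flat over $\Lambda$ \cite[Thm. 2.2]{Fer03}. A flat algebra of finite type over a domain is finitely presented \cite[I.3.4.7]{RG71}. So $Z$ is flat and of finite presentation.

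The complement of $\mc B$ in $Z\otimes\Lambda/\mf q$ is a closed subset of the noetherian scheme $Z\otimes\Lambda/\tau$. Removing it from $Z$ leaves a quasi-compact open subscheme which restricts to $\mathbf B$ and $\mc B$. Its fibres are smooth, so it is smooth. The group laws glue by (1).
\end{proof}

\subsection{Spreading out the Galois action}
Since $k$ is perfect, we have $O_L=O[\theta]/(f)$ for a monic polynomial $f$. Lift $f$ to a monic polynomial over $W[[t]]$, and put $S_m=R_m[\theta]/(f)$ and $S=\varinjlim S_m$. Let $\tau\in S_0$ lift a uniformizer of $L$. As $S_m$ is finite free over $R_m$ and $S_m/\mf p_mS_m=O_L$, it is a complete regular local ring with parameters $\tau,z_1,\dots,z_r$.

\begin{prop}\label{prop4.3}
For some $m\geq1$ we have the following.
\begin{enumerate}[(1)]
\item The group $\Gamma$ acts on $S_m$ over $R_m$, lifting its action on $O_L$. The cover $S_m[1/t]$ of $R_m[1/t]$ is \'etale and Galois with group $\Gamma$. The elements $t$ and $\gamma(\tau)$, for $\gamma\in\Gamma$, are unit multiples of $\tau^\varepsilon$ and $\tau$ respectively.
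\item There are smooth separated commutative group schemes of finite type $\bN$ over $R_m$ and $\bN_L$ over $S_m$, a semilinear action of $\Gamma$ on $\bN_L$, and an equivariant homomorphism $b:\bN\otimes S_m\to\bN_L$. Modulo $\mf p_m$ they give $\mc N$, $\mc N_L$, the Galois action and the base change morphism.
\item Over $R_m[1/t]$, the map $b$ is an isomorphism and $\bN$ is an abelian scheme with a polarization lifting $\lambda$.
\item The identity component $\bN_L^0$ is a semi-abelian scheme.
\end{enumerate}
\end{prop}
\begin{proof}
In $S$ we have $t=u\tau^\varepsilon+q$, with $u$ a unit and $q\in\mf pS=t\mf pS$. So $t$ is a unit multiple of $\tau^\varepsilon$, and Lemma \ref{lem4.1} applies to $(S,\mf pS,\tau)$. The ring $S[1/t]$ is finite \'etale over the henselian ring $R[1/t]$, with residue field $L$. Hence it is Galois with group $\Gamma$. The action preserves $S=S[1/t]\times_LO_L$.

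Apply Proposition \ref{prop4.2} (2) to $\bA$ over $R$ and to $\bA\otimes S[1/t]$ over $S$. This gives $\bN$ and $\bN_L$. The action of $\Gamma$ and the map $b$ are obtained from Proposition \ref{prop4.2} (1). All these objects are of finite presentation, so they descend to some $R_m$ together with the stated properties. Since $S_m$ is factorial and $\gamma$ fixes $t$, the element $\gamma(\tau)$ is a unit multiple of $\tau$. This proves (1), (2) and (3).

Finally we replace $m$ by $m+1$. The map $S_m\to S_{m+1}/\tau$ kills $\tau$ and all $z_i$, so it factors through the residue field. Thus every fibre of $\bN_L\otimes S_{m+1}$ over $\tau=0$ is a base change of the special fibre of $\mc N_L$. This proves (4).
\end{proof}

We fix $m$ and these objects for the rest of the section. The next two lemmas will show that $\bN$ specializes to a N\'eron model. Comparing N\'eron models through approximate fixed points of the Galois action is in the spirit of \cite{CY01}, \cite{Cha00} and \cite[\S8]{LL13}.

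\begin{lem}\label{lem4.2}
There is an integer $c\geq1$ with the following property. Let $\Omega$ be an $S_m$-algebra without $t$-torsion, such that $t$ lies in its Jacobson radical. Then every point of $\bN_L(\Omega)$ which is zero modulo $t^c$ lies in $b(\bN(\Omega))$.
\end{lem}
\begin{proof}
Since $S_m$ is local, there are affine open neighbourhoods $U\subset\bN_L$ and $U'\subset b^{-1}(U)$ of the zero sections. We identify $U'[1/t]$ with an open subscheme of $U[1/t]$. Its complement is disjoint from the zero section. So there is a function $\phi$ on $U$ which vanishes on this complement and has the value $t^{c_1}$ on the zero section, for some $c_1\geq0$.

Choose generators $g_1,\dots,g_N$ of the $S_m$-algebra of $U'$ which vanish on the zero section. On the open set $t\phi\neq0$ of $U$ we can write $g_i=h_i/(t\phi)^{c_2}$, where $c_2\geq1$ and the $h_i$ are functions on $U$ vanishing on the zero section. Put $c=c_2(c_1+1)$.

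Let $a\in\bN_L(\Omega)$ be zero modulo $t^c$. Then $a$ factors through $U$, and we have $\phi(a)\in t^{c_1}\Omega^\times$ and $h_i(a)\in t^c\Omega$. So $a$ defines a point of $U'(\Omega[1/t])$ at which all $g_i$ take values in $\Omega$. This is a point of $U'(\Omega)$. Its image under $b$ is $a$, because $\Omega$ has no $t$-torsion.
\end{proof}

Let $\breve O=\overline k[[t]]$, with fraction field $\breve K$.

\begin{lem}\label{lem4.3}
There is an integer $n_0\geq c$ such that every $\Gamma$-invariant point of $\mc N_L(O_L\otimes_O\breve O/t^{n_0})$ is congruent modulo $t^c$ to the image of a point of $\mc N(\breve O)$.
\end{lem}
\begin{proof}
Since $\mc N_L$ is quasi-projective, $Z=(\Res_{O_L/O}\mc N_L)^\Gamma$ is a scheme of finite type over $O$. N\'eron models commute with passage to the completed strict henselization \cite[7.2, Thm. 1]{BLR90}. Hence $Z(\breve O)=A(\breve K)=\mc N(\breve O)$. By Greenberg's theorem \cite{Gre66}, the sets $Z(\breve O/t^{n_0})$ and $Z(\breve O)$ have the same image in $Z(\breve O/t^c)$ when $n_0$ is large.
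\end{proof}

We enlarge $n_0$ so that $I_K^{n_0}$ acts trivially on $L$.

\subsection{Proof of Theorem \ref{thm4.1}}
\begin{proof}[Proof of Theorem \ref{thm4.1}]
Step 1: We construct $(A',\lambda')$ and $L'$. Write $p=u\pi^e$. Define a local $W$-algebra homomorphism $R_m\to O'$ by $t\mapsto\pi$ and
\begin{align*}
&z_1\mapsto u\pi^{n}&&\text{if }r=1,\\
&z_1\mapsto\pi^{n},\quad z_2\mapsto u\pi^{e-2m-n}&&\text{if }r=2.
\end{align*}
This respects the equation of $R_m$, and it sends every $z_i$ into $\pi^nO'$. Therefore
\begin{equation}\label{eq4.1}
\text{the maps }R_m\to O\to O_n\text{ and }R_m\to O'\to O_n\text{ are equal.}
\end{equation}

The ring $S_m\otimes_{R_m}O'$ is local and finite free over $O'$. Its maximal ideal is generated by $\tau$, because $\tau$ divides $\pi$ and $\pi$ divides the $z_i$. So it is a discrete valuation ring. By Proposition \ref{prop4.3} (1), its fraction field $L'$ is Galois over $K'$ with group $\Gamma$. We put $A'=\bN\otimes_{R_m}K'$, with the polarization $\lambda'$ given by Proposition \ref{prop4.3} (3). By Proposition \ref{prop4.3} (4), $A'$ is semistable over $L'$.

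Step 2: We compare the degeneration data. Theorem \ref{thm2.1} attaches to $\bN_L^0$ a polarized log 1-motive $\bM$ over $(S_m,\tau)$. By part (2) of that theorem, $\bM$ is $\Gamma$-equivariant, and its base changes to $(O_L,\tau)$ and $(O_{L'},\tau)$ are the equivariant polarized log 1-motives of $A_L$ and $A'_{L'}$. By (\ref{eq4.1}), both $\mc D_n(A,\lambda,L)$ and $\mc D_n(A',\lambda',L')$ are obtained from $(S_m,\tau)$ and $\bM$ by base change along the same strict morphism $(O_n,t)\to(R_m,t)$. This proves (1).

Step 3: We show that $\bN_L\otimes O_{L'}=\mc N'_L$. The left side is a smooth separated model with semi-abelian identity component. So it is an open subgroup scheme of $\mc N'_L$ \cite[7.4, Prop. 3]{BLR90}. Its special fibre is that of $\mc N_L$. By Step 2, the monodromy pairings of $A_L$ and $A'_{L'}$ agree. By Theorem \ref{thm2.1} (3), the special fibres of $\mc N_L$ and $\mc N'_L$ then have the same number of geometric components. Hence the open immersion is an isomorphism.

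Step 4: We show that $\bN\otimes O'=\mc N'$. Let $\breve O'$ be the completed strict henselization of $O'$, with fraction field $\breve K'$. We have $\breve O'/\pi^n=\breve O/t^n$. By the criterion \cite[7.1, Thm. 1]{BLR90}, it is enough to show that every $a\in A'(\breve K')$ extends to a point of $\bN(\breve O')$.

Put $\Omega=O_{L'}\otimes_{O'}\breve O'$. By Step 3, $a$ extends to a $\Gamma$-invariant point of $\bN_L(\Omega)$. By (\ref{eq4.1}), its reduction modulo $\pi^{n_0}$ is a $\Gamma$-invariant point of $\mc N_L(O_L\otimes\breve O/t^{n_0})$. Lemma \ref{lem4.3} shows that $a$ is congruent modulo $\pi^c$ to the image of a point of
$$\mc N(\breve O/t^c)=\bN(\breve O'/\pi^c).$$
Since $\bN$ is smooth, this point lifts to some $a_1\in\bN(\breve O')$. By Lemma \ref{lem4.2}, the difference $a-b(a_1)$ lies in $b(\bN(\Omega))$. So $a$ extends to a point of $\bN(\Omega)$. Now $\Omega$ is faithfully flat over $\breve O'$, the scheme $\bN$ is separated, and $a$ is defined over $\breve K'$. Hence this point descends to $\breve O'$.

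By Steps 3 and 4, the N\'eron models, the Galois actions and the base change morphisms on both sides are specializations of the objects of Proposition \ref{prop4.3} (2). So (2) follows from (\ref{eq4.1}).

Step 5: We compare the Tate modules. Consider the rings
$$\tilde S=S_m^{k_1}[\tau^{1/d}],$$
where $p\nmid d$ and $S_m^{k_1}$ is the finite \'etale local $S_m$-algebra with residue field $k_1$. We take $k_1$ Galois over $k$, and large enough to contain the $d$-th roots of unity and $d$-th roots of the residues of all $\gamma(\tau)/\tau$. Then $\tilde S[1/t]$ is a Galois cover of $R_m[1/t]$. Let $\Delta$ be the inverse limit of the Galois groups of these covers.

As in Step 1, the rings $\tilde S\otimes_{R_m}O$ and $\tilde S\otimes_{R_m}O'$ are discrete valuation rings with uniformizer $\tau^{1/d}$. Their fraction fields exhaust the maximal tame extensions $L^{\mathrm{t}}$ of $L$ and $L'^{\mathrm{t}}$ of $L'$. We obtain
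\begin{equation}\label{eq4.2}
\Gal(L^{\mathrm{t}}/K)\cong\Delta\cong\Gal(L'^{\mathrm{t}}/K').
\end{equation}

By (\ref{eq4.1}), the two valuation rings and their maximal ideals have equivariantly isomorphic base changes to $O_n$. The equivalence of \cite[3.4]{Del84} is defined by matching these truncations, and the condition that $I^n$ act trivially depends only on the truncation \cite[\S\S1--2]{Del84}. The pro-$p$ group $I_K^n$ acts trivially on $L$, hence on $L^{\mathrm{t}}$. So $I^n_{K'}$ acts trivially on $L'^{\mathrm{t}}$, and (\ref{eq4.2}) is induced by (\ref{eq0.1}).

Let $\ell\neq p$. The abelian scheme $\bN\otimes S_m[1/t]$ has semi-abelian reduction at the generic point of the divisor $\tau=0$. So inertia at that point acts unipotently on its $\ell$-adic Tate module \cite[Exp. IX, 3.5]{SGA7}, and in particular tamely. By Abhyankar's lemma \cite[Exp. XIII, 5.3]{SGA1}, the $\ell^i$-torsion of $\bN[1/t]$ is split by one of the covers $\tilde S[1/t]$, for each $i$. Thus the Tate module of $\bN[1/t]$ is a representation of $\Delta$. Under (\ref{eq4.2}) it gives both $T_\ell A$ and $T_\ell A'$. This proves (3).
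\end{proof}

Recall that the base change conductor of $A$ is $1/\varepsilon$ times the length of the cokernel of $\Lie\mc N\otimes O_L\to\Lie\mc N_L$.

\begin{cor}\label{cor4.1}
If $n$ is large enough in Theorem \ref{thm4.1}, then the N\'eron models of $A$ and $A'$ have isomorphic special fibres, and $A$ and $A'$ have the same conductor and the same base change conductor. If $k$ is finite, they also have the same Tamagawa number, local $L$-factor and local root number.
\end{cor}
\begin{proof}
The statements on special fibres and Tamagawa numbers follow from (2). By (2), the two cokernels which define the base change conductors are isomorphic modulo $t^n$. Take $n$ so large that $t^{n-1}$ kills the cokernel for $A$. Then $\pi^{n-1}$ kills the cokernel for $A'$, by Nakayama's lemma. So the two cokernels are isomorphic.

The remaining statements follow from (3). Indeed, (\ref{eq0.1}) preserves the ramification filtration and Frobenius elements, and it preserves local constants by \cite[3.7.1]{Del84}.
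\end{proof}

\section{Sharpness and a converse}\label{sec5}
\subsection{The order of approximation}
The following example is a quantitative form of the known obstruction to lifting an inseparable polarization without ramification, compare \cite{Nor81}.

\begin{ex}\label{ex5.1}
Let $p$ be odd and $k$ algebraically closed. The square $A_0$ of a supersingular elliptic curve has a polarization $\lambda_0$ with kernel $\alpha_p\times\alpha_p$, see \cite{MB81}. Put $(A,\lambda)=(A_0,\lambda_0)\otimes_kK$. We claim that if $n\leq e$ and $\mc D_n(A,\lambda,K)$ comes from $K'$, then $n\leq e/2$.

Apply Section \ref{sec3} to $(A_0,\lambda_0)$, with $C=W$. There are two planes $\Pi$ and $\Pi'=\langle\xi',\eta'\rangle$, of exponents $0$ and $1$. Since $V$ kills the Dieudonn\'e module of $\ker\lambda_0$, we have $M_1^1\subset M$. By Lemma \ref{lem3.3}, the plane $\Pi'$ is not of type $(1,1)$. By Lemma \ref{lem3.2}, the types are therefore $(0,0)$ and $(1,2)$. So the Hodge filtration is spanned by $\xi'$ and $\eta'$.

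Suppose that the datum comes from $K'$ and that $2n>e$. Then $(A_0,\lambda_0)\otimes_kO_n$ lifts to $T=O'/\pi^{e+1}$. The kernel $I$ of $T\to O_n$ satisfies $I^2=0$ and $p\in I$, and $p\neq0$ in $T$. Since $p$ is odd, we have $p^i/i!\in p^2W$ for $i\geq2$. So $W\to T$ is compatible with the trivial divided powers on $I$, and the value of the crystal on $T$ is $(M,\psi)\otimes_WT$.

The Hodge filtration of the lifting is isotropic. It is spanned by $\xi'+u$ and $\eta'+w$ for some $u,w\in I(M\otimes T)$. But $\psi(\Pi',M)\subset pW$ and $pI=I^2=0$. Hence $\psi(\xi'+u,\eta'+w)=p\neq0$, a contradiction.
\end{ex}

\subsection{Limits of abelian varieties in characteristic zero}
\begin{thm}\label{thm5.1}
Assume that $k$ is finite, and let $\mc D$ be a faithful degeneration datum of level $n$. The following are equivalent.
\begin{enumerate}[(1)]
\item $\mc D$ comes from $K$.
\item $\mc D$ comes from every $K'$ with $e$ sufficiently large.
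\item $\mc D$ comes from fields $K'$ with arbitrarily large $e$.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem \ref{thm4.1} shows that (1) implies (2), and (2) clearly implies (3). Assume (3), and let $\Gamma$ be the group of $\mc D$. For $i\geq n$, let $\mc X_i$ be the set of isomorphism classes of data of level $i$ which restrict to $\mc D$ and come from some $K'$ with $e\geq i$. These sets are non-empty, and they form an inverse system.

Each $\mc X_i$ is finite. Indeed, the ring of such a datum is free of rank $|\Gamma|$ over the finite ring $O_i$. So there are finitely many possibilities for the log scheme, its structure morphism and the action of $\Gamma$. The lattices and the monodromy pairing are determined by $\mc D$. The abelian scheme of $\mc D$ has finitely many liftings to a given finite ring. The maps $v$ and $v^\vee$, and the trivialization $s_0$ of (\ref{eq2.1}), are determined by finitely many points with values in a finite ring which splits the lattices. Finally, the polarization and the equivariant structure are determined by their reductions.

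Hence the inverse limit of the $\mc X_i$ is non-empty. We obtain data $\mc D^{(i)}$ of level $i$, with $\mc D^{(n)}=\mc D$, and isomorphisms from the restriction of $\mc D^{(i+1)}$ to $\mc D^{(i)}$. Let $(\Lambda_i,\tau_i)$ be the log scheme of $\mc D^{(i)}$. Since units lift, we may choose the charts $\tau_i$ compatibly.

The ring $\Lambda=\varprojlim\Lambda_i$ is local and free of rank $|\Gamma|$ over $O$. Its maximal ideal is generated by $\tau=(\tau_i)$, because the same holds for each $\Lambda_i$. So $\Lambda$ is a discrete valuation ring. As $\mc D$ is faithful, $\Gamma$ acts faithfully on $\Lambda$. Therefore $L=\Frac\Lambda$ is Galois over $K$ with group $\Gamma$. In the log structures, the units $\gamma(\tau_i)/\tau_i$ and $t/\tau_i^\varepsilon$ are compatible as $i$ varies, where $\varepsilon$ is the ramification index. Their limits are the corresponding units of $\Lambda$. So $(\Lambda_i,\tau_i)$ is the truncation of $(O_L,\tau)$, together with its Galois action and structure morphism.

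The abelian schemes of the $\mc D^{(i)}$ form a polarized formal abelian scheme over $O_L$. It is algebraic, and so is its equivariant structure. The lattices lift uniquely to $O_L$. The maps $v$ and $v^\vee$ and the trivializations $s_0$ pass to the limit, since $O_L$ is complete. By (\ref{eq2.1}) we obtain a $\Gamma$-equivariant polarized log 1-motive over $(O_L,\tau)$ which restricts to $\mc D$.

By Theorem \ref{thm2.1}, it corresponds to a semistable polarized abelian variety over $L$ with a descent datum to $K$. Galois descent is effective for projective varieties. This gives $(A,\lambda)$ over $K$ with $\mc D_n(A,\lambda,L)\cong\mc D$.
\end{proof}

\begin{thebibliography}{BBM82}

\bibitem[BI26]{BI26} S. Bartling and K. Ito, \emph{Close fields, affine Springer fibers and fundamental lemmas}, arXiv:2603.18574.

\bibitem[BBM82]{BBM82} P. Berthelot, L. Breen and W. Messing, \emph{Th\'eorie de Dieudonn\'e cristalline II}, Lecture Notes in Math. 930, Springer, 1982.

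\bibitem[BLR90]{BLR90} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[\v{C}I16]{CI16} K. \v{C}esnavi\v{c}ius and N. Imai, \emph{The remaining cases of the Kramer--Tunnell conjecture}, Compos. Math. 152 (2016); arXiv:1504.02546.

\bibitem[Cha00]{Cha00} C.-L. Chai, \emph{N\'eron models for semiabelian varieties: congruence and change of base field}, Asian J. Math. 4 (2000), 715--736.

\bibitem[CY01]{CY01} C.-L. Chai and J.-K. Yu, \emph{Congruences of N\'eron models for tori and the Artin conductor}, with an appendix by E. de Shalit, Ann. of Math. 154 (2001), 347--382.

\bibitem[dJ93]{dJ93} A. J. de Jong, \emph{The moduli spaces of principally polarized abelian varieties with $\Gamma_0(p)$-level structure}, J. Algebraic Geom. 2 (1993), 667--688.

\bibitem[Del84]{Del84} P. Deligne, \emph{Les corps locaux de caract\'eristique $p$, limites de corps locaux de caract\'eristique $0$}, in: Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984, 119--157.

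\bibitem[DP94]{DP94} P. Deligne and G. Pappas, \emph{Singularit\'es des espaces de modules de Hilbert, en les caract\'eristiques divisant le discriminant}, Compositio Math. 90 (1994), 59--79.

\bibitem[FC90]{FC90} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem[Fer03]{Fer03} D. Ferrand, \emph{Conducteur, descente et pincement}, Bull. Soc. Math. France 131 (2003), 553--585.

\bibitem[Gre66]{Gre66} M. J. Greenberg, \emph{Rational points in Henselian discrete valuation rings}, Publ. Math. IH\'ES 31 (1966), 59--64.

\bibitem[KKN08]{KKN08} T. Kajiwara, K. Kato and C. Nakayama, \emph{Logarithmic abelian varieties}, Nagoya Math. J. 189 (2008), 63--138.

\bibitem[Kaz86]{Kaz86} D. Kazhdan, \emph{Representations of groups over close local fields}, J. Analyse Math. 47 (1986), 175--179.

\bibitem[LH24]{LH24} S. D. Li-Huerta, \emph{On close fields and the local Langlands correspondence}, arXiv:2407.07063.

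\bibitem[LL13]{LL13} Q. Liu and H. Lu, \emph{Congruences of models of elliptic curves}, J. Lond. Math. Soc. 88 (2013); arXiv:1207.0569.

\bibitem[Mad19]{Mad19} K. Madapusi Pera, \emph{Toroidal compactifications of integral models of Shimura varieties of Hodge type}, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019); arXiv:1211.1731.

\bibitem[MM74]{MM74} B. Mazur and W. Messing, \emph{Universal extensions and one dimensional crystalline cohomology}, Lecture Notes in Math. 370, Springer, 1974.

\bibitem[Mes72]{Mes72} W. Messing, \emph{The crystals associated to Barsotti--Tate groups: with applications to abelian schemes}, Lecture Notes in Math. 264, Springer, 1972.

\bibitem[MB81]{MB81} L. Moret-Bailly, \emph{Familles de courbes et de vari\'et\'es ab\'eliennes sur $\mathbb P^1$}, Ast\'erisque 86 (1981), 109--140.

\bibitem[Nor81]{Nor81} P. Norman, \emph{Lifting abelian varieties}, Invent. Math. 64 (1981), 431--443.

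\bibitem[NO80]{NO80} P. Norman and F. Oort, \emph{Moduli of abelian varieties}, Ann. of Math. 112 (1980), 413--439.

\bibitem[OS23]{OS23} O. Overkamp and T. Suzuki, \emph{Chai's conjectures on base change conductors}, preprint, 2023.

\bibitem[Pop86]{Pop86} D. Popescu, \emph{General N\'eron desingularization and approximation}, Nagoya Math. J. 104 (1986), 85--115.

\bibitem[Ray70]{Ray70} M. Raynaud, \emph{Faisceaux amples sur les sch\'emas en groupes et les espaces homog\`enes}, Lecture Notes in Math. 119, Springer, 1970.

\bibitem[Ray94]{Ray94} M. Raynaud, \emph{1-motifs et monodromie g\'eom\'etrique}, Ast\'erisque 223 (1994), 295--319.

\bibitem[RG71]{RG71} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971), 1--89.

\bibitem[SGA1]{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

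\bibitem[SGA7]{SGA7} A. Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math. 288, Springer, 1972.

\bibitem[Stacks]{Stacks} The Stacks project authors, \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Zha21]{Zha21} H. Zhao, \emph{Extending tamely ramified strict 1-motives into k\'et log 1-motives}, Forum Math. Sigma 9 (2021).

\end{thebibliography}

\end{document}
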